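\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Short proofs on $p$-rationality]{Short proofs of the Hung--Schaeffer Fry theorems on the $p$-rationality of height-zero characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hung and Schaeffer Fry proved that the $p$-part of the conductor of an irreducible character in a block with cyclic defect group $D$ is unchanged by restriction to $N_G(D)$. Their proof rests on the Brauer--Dade theory of cyclic blocks. We give a short proof from Brauer's first and second main theorems that uses none of this theory. We also give a short proof of their second main result, the Navarro--Tiep conjecture for characters of prime degree.
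\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and write $\Q_n=\Q(e^{2\pi i/n})$. The \emph{conductor} of a set of cyclotomic numbers is the least $n$ such that the set lies in $\Q_n$. Its \emph{level}, written $\lev$, is the exponent of $p$ in the conductor. The level of a character is the level of its set of values. We prove both main theorems of Hung and Schaeffer Fry \cite{HS}, for all primes $p$.

\begin{theorem}[{\cite{HS}}]\label{thm:cyclic}
Let $B$ be a $p$-block of a finite group $G$ with cyclic defect group $D$, and let $\chi\in\Irr(B)$. Then $\lev(\chi)=\lev(\chi_{N_G(D)})$. In fact $\lev(\chi)=\lev(\chi(x))$ for some $x\in G$ whose $p$-part generates $D$.
\end{theorem}

\begin{theorem}[{\cite{HS}}]\label{thm:prime}
Let $G$ be a finite group and $P\in\Syl_p(G)$. If $\chi\in\Irr(G)$ has prime degree $r\ne p$ and level $\ell\ge2$, then $\Q_p(\chi_P)=\Q_{p^\ell}$. In particular, $\lev(\chi)=\lev(\chi_{N_G(P)})=\lev(\chi_P)$.
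\end{theorem}

\subsection*{Previous proofs}
The proof of Theorem~\ref{thm:cyclic} in \cite{HS} uses Brauer's description of blocks of defect one, Dade's parametrization and character formulas for cyclic blocks \cite{D66}, Dade's correspondence of exceptional characters \cite{D96}, and Navarro's analysis of the Galois action on that correspondence \cite{N04}. Linckelmann \cite{L} has since shown that levels are preserved by isotypies and by suitable stable equivalences. This applies to cyclic blocks through their known structure, and gives results on restriction to certain subgroups \cite[\S6]{L}. He notes that these invariance theorems do not directly address restriction to $N_G(D)$.

Theorem~\ref{thm:prime} is a case of \cite[Conjecture~C]{NT}. Its proof in \cite{HS} uses the list of quasisimple linear groups of prime degree. It also uses the $p$-solvable case of the conjecture \cite{IN}, the quasisimple case for $p=2$ \cite[Theorem~A3]{NT}, results of \cite{HTZ} on the structure and character fields of primitive groups of prime degree, and computer calculations. The part of that proof concerning induced characters is generalized in \cite{H}. I know of no other complete proof of either theorem.

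\subsection*{What is new}
The statements are due to Hung and Schaeffer Fry; the contribution here is the proofs.

For Theorem~\ref{thm:cyclic} we do not determine the characters of $B$. We study a single difference $\chi-\chi^\sigma$ of Galois conjugates, and pass to the normalizer of the smallest $p$-subgroup that detects it. There the difference still has norm $2$, and an eigenvalue argument finishes the proof. No result about cyclic blocks is quoted, and $p=2$ and defect one need no separate treatment. The norm computation is the classical trivial intersection argument of Brauer and Suzuki.

For Theorem~\ref{thm:prime}, a determinant argument reduces the primitive case directly to quasisimple groups. There a single character value suffices, also when $p=2$. Like \cite{HS}, we use the list of quasisimple linear groups of prime degree, which depends on the classification of finite simple groups. All the other inputs listed above are removed.

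\subsection*{Notation}
We write $x_p$ and $x_{p'}$ for the $p$-part and $p'$-part of a group element $x$. Let $|G|=p^em$ with $p\nmid m$, and put
\[
\Gamma_j=\Gal(\Q_{|G|}/\Q_{p^jm})\qquad(0\le j\le e).
\]
A subset of $\Q_{|G|}$ has level at most $j$ if and only if $\Gamma_j$ fixes it pointwise. For $2\le j\le e$, the group $\Gamma_{j-1}$ is a $p$-group and $|\Gamma_{j-1}:\Gamma_j|=p$. The abelian group $\Gamma_0$ fixes all character values at $p$-regular elements. It therefore fixes every block of every subgroup of $G$.

\section{Cyclic defect groups}

We use the following textbook facts about arbitrary blocks; see \cite[Chapters~4 and~5]{N98}. Let $k$ be the usual splitting field of characteristic $p$, and let $X^+$ denote the sum of a set $X$ of group elements. The central character $\lambda_B\colon Z(kG)\to k$ of a block $B$ sends $(x^G)^+$ to the reduction of $|x^G|\chi(x)/\chi(1)$, for any $\chi\in\Irr(B)$.

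\begin{itemize}
\item[(B1)] A normal $p$-subgroup of $G$ acts trivially on simple $kG$-modules and lies in every defect group. If $B$ has defect group $U$, there is a $p$-regular $y$ with $U\in\Syl_p(C_G(y))$ and $\lambda_B((y^G)^+)\ne0$.

\item[(B2)] Let $Q$ be a $p$-subgroup of $G$ and $b$ a block of $N_G(Q)$. Then $b^G$ is defined, and $\lambda_{b^G}(K^+)=\lambda_b((K\cap C_G(Q))^+)$ for every class $K$ of $G$. Each defect group of $b$ lies in one of $b^G$. Block induction is transitive. It gives a bijection between the blocks of $N_G(Q)$ with defect group $Q$ and the blocks of $G$ with defect group $Q$ (\emph{first main theorem}).

\item[(B3)] Let $H=N_G(Q)$ for a $p$-subgroup $Q$. For $\chi\in\Irr(B)$, let $\chi^\circ$ be the sum of the components of $\chi_H$ in the blocks $b$ of $H$ with $b^G=B$. Then $\chi(h)=\chi^\circ(h)$ whenever $C_G(h_p)\le H$ (\emph{second main theorem}).

\item[(B4)] A character in $\Irr(B)$ vanishes at $x$ unless $x_p$ lies in a defect group of $B$. If a class function vanishes on a $p$-section (the set of elements whose $p$-parts lie in a given conjugacy class), then so does each of its block components.
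\end{itemize}

The first lemma is a standard fact going back to Brauer. We include a proof for completeness.

\begin{lemma}\label{lem:nonzero}
Let $b$ be a block of a finite group $H$ with defect group $U$. If $\xi\in\Irr(b)$ and $u\in Z(U)$, then $\xi(uy)\ne0$ for some $p$-regular $y\in C_H(U)$.
\end{lemma}

\begin{proof}
Choose $y$ for $b$ as in (B1). Let $N=N_H(U)$, and let $c$ be a block of $N$ with $c^H=b$. For $x\in\{y,uy\}$ we have $U\in\Syl_p(C_H(x))$, so $x^H\cap C_H(U)=x^N$ by Sylow's theorem. Hence $\lambda_b((x^H)^+)=\lambda_c((x^N)^+)$.

Taking $p'$-parts maps $(uy)^N$ onto $y^N$, with fibres of size $t=|C_N(y):C_N(uy)|$, which is prime to $p$. Since $U$ acts trivially on simple $kN$-modules,
\[
\lambda_c\bigl(((uy)^N)^+\bigr)=t\,\lambda_c\bigl((y^N)^+\bigr)\ne0 .
\]
Thus $\lambda_b(((uy)^H)^+)\ne0$, and so $\xi(uy)\neq0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $H\le G$, and let $\xi\in\Irr(H)$ lie in a block with cyclic defect group $U$. Suppose that a proper subgroup $Q$ of $U$ is normal in $H$ and is not contained in $\ker\xi$. Then $\lev(\xi)=\lev(\xi(x))\ge2$ for some $x\in H$ with $\gen{x_p}=U$.
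\end{lemma}

\begin{proof}
By Clifford's theorem, the irreducible constituents of $\xi_Q$ all have the same order $p^s>1$. As $U$ is cyclic, those of $\xi_U$ all have order $p^j:=p^s|U:Q|$, and $j\ge2$. If $\xi(h)\ne0$, then $h_p$ is conjugate into $U$ by (B4), so the eigenvalues of $h$ in a representation affording $\xi$ lie in $\Q_{p^jm}$. Thus $\lev(\xi)\le j$.

By Lemma~\ref{lem:nonzero}, there is $x$ with $\gen{x_p}=U$ and $\xi(x)\ne0$. Each eigenvalue of $x$ is a primitive $p^j$-th root of unity $\zeta$ times an $m$-th root of unity. Since $j\geq 2$, the minimal polynomial of $\zeta$ over $\Q_{p^{j-1}m}$ is $X^p-\zeta^p$. So $\xi(x)$ has trace zero from $\Q_{p^jm}$ to $\Q_{p^{j-1}m}$. Being nonzero, it does not lie in $\Q_{p^{j-1}m}$. Hence $\lev(\xi(x))=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
An element whose $p$-part generates $D$ centralizes $D$, so it suffices to prove the last assertion. We may assume $\ell:=\lev(\chi)\ge1$. Choose $\sigma\in\Gamma_{\ell-1}$ with $\chi^\sigma\ne\chi$, and put
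\[
\theta=\chi-\chi^\sigma .
\]
If $\theta(x)\ne0$, then $\chi(x)$ has level $\ell$. As defect groups are conjugate, we need only find $x$ such that $\theta(x)\ne0$ and $\gen{x_p}$ is a defect group of $B$.

Choose $g$ with $\theta(g)\ne0$ and with $Q=\gen{g_p}$ of least possible order. Then $Q\ne1$, since $\theta$ vanishes on $p$-regular elements. By (B4) we may assume $Q\le D$. If $Q=D$ we are done, so suppose $Q<D$. Put
\[
H=N_G(Q),\qquad T=\{x\in G: Q\le\gen{x}\}\subseteq H,\qquad
\theta^\circ=\chi^\circ-(\chi^\sigma)^\circ ,
\]
in the notation of (B3).

\medskip\noindent
\emph{Step 1. If $b$ is a block of $H$ with $b^G=B$, then every defect group $U$ of $b$ contains $Q$ and is a defect group of $B$.}

By (B1) and (B2), $U$ contains $Q$ and is cyclic. So $Q$ is characteristic in $U$, and $N_G(U)=N_H(U)$. By the first main theorem, $b=c^H$ for a block $c$ of this normalizer with defect group $U$, and $B=c^G$ has defect group $U$.

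\medskip\noindent
\emph{Step 2. We have $\theta^\circ=\theta$ on $T$, and $\theta^\circ=0$ on $H\setminus T$.}

If $h\in T$, then $C_G(h_p)\le C_G(Q)\le H$, and (B3) applies. Suppose that $h\in H\setminus T$ and $\theta^\circ(h)\neq0$. By (B4) and Step~1, $h_p$ lies in a cyclic $p$-group containing $Q$. As $h\notin T$, this forces $\gen{h_p}<Q$. By the minimality of $Q$, the function $\theta_H$ vanishes on the $p$-section of $H$ containing $h$. By (B4) so does $\theta^\circ$, a contradiction.

\medskip\noindent
\emph{Step 3. We have $\theta^\circ=\xi-\xi^\tau\neq 0$ for some $\xi\in\Irr(H)$ and $\tau\in\gen\sigma$.}

If $\theta(x)\ne0$, then $x_p$ is conjugate into $D$ and has order at least $|Q|$. Hence $\gen x$ contains exactly one conjugate of $Q$. That is, $x$ lies in exactly one of the $|G:H|$ conjugates of $T$. By Step~2,
\[
2=[\theta,\theta]_G=\frac{|G:H|}{|G|}\sum_{x\in T}|\theta(x)|^2=[\theta^\circ,\theta^\circ]_H .
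\]
So the virtual character $\theta^\circ$ has exactly two nonzero coefficients, each equal to $\pm1$. Since $\sigma$ fixes the blocks of $H$, we have $\theta^\circ=\chi^\circ-(\chi^\circ)^\sigma$. The coefficients of $\theta^\circ$ therefore sum to zero on each $\gen\sigma$-orbit of $\Irr(H)$. This proves the claim.

\medskip\noindent
\emph{Step 4. Conclusion.}

The group $\Gamma_\ell$ fixes $\theta$. Hence it fixes $\theta^\circ$ by Step~2, and so it fixes $\xi$. As $\tau\in\Gamma_{\ell-1}$ moves $\xi$, we get $\lev(\xi)=\ell$ and $\tau\notin\Gamma_\ell$. Moreover $Q$ is not contained in $\ker\xi=\ker\xi^\tau$, because $\theta^\circ(g)\ne0=\theta^\circ(g_{p'})$ by Step~2.

By Step~1 and $Q<D$, Lemma~\ref{lem:local} applies to $\xi$. It shows that $\ell\ge2$, and gives $x\in T$ such that $\gen{x_p}$ is a defect group of $B$ and $\xi(x)$ has level $\ell$. Now $\Gamma_{\ell-1}/\Gamma_\ell$ has order $p$, so it is generated by the image of $\tau$. Therefore $\tau$ moves $\xi(x)$, and
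\[
\theta(x)=\theta^\circ(x)=\xi(x)-\xi(x)^\tau\ne0 .\qedhere
\]
\end{proof}

\section{Characters of prime degree}

We use the following list, due to Dixon and Zalesskii \cite{DZ}. See also \cite[Theorem~4.2]{HTZ}, which includes the imprimitive examples as well. If a quasisimple group $G$ has a faithful primitive irreducible character $\chi$ of prime degree $r$, then one of the following holds.
\begin{itemize}
\item[(a)] $\chi$ is the deleted permutation character of $A_{r+1}$, or the Steinberg character of $\mathrm{PSL}_2(r)$.
\item[(b)] $G$ is a quotient of $\mathrm{Sp}_{2d}(q)$ with $d\ge1$ and $q$ odd, and $\chi$ is a Weil character of degree $(q^d\pm1)/2$.
\item[(c)] $(G,r)$ is $(3.A_6,3)$, $(\mathrm{Sp}_6(2),7)$, $(M_{12},11)$, $(M_{24},23)$, $(Co_2,23)$ or $(Co_3,23)$.
\item[(d)] $G=\mathrm{SU}_2(q)\cong\mathrm{SL}_2(q)$ with $q$ even, and $r=q-1$.
\item[(e)] $G=\mathrm{SU}_d(q)$ with $d$ an odd prime not dividing $q+1$, and $\chi$ is a Weil character of degree $(q^d+1)/(q+1)$.
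\end{itemize}
The values of these characters are well known. In (a) they are rational. In (b) they lie in $\Q\bigl(\sqrt{(-1)^{(q-1)/2}q}\bigr)\subseteq\Q_s$, where $s$ is the prime dividing $q$. In (c) they lie in $\Q_{15}$ for $3.A_6$ and are rational otherwise \cite{Atlas}. So $\lev(\chi)\le1$ in cases (a)--(c).

In (d) and (e), let $C$ be the subgroup of order $q+1$ of $\mathbb F_{q^2}^\times$. There is a nontrivial $\alpha\in\Irr(C)$ such that
\begin{equation}\label{eq:weil}
(-1)^d\chi(g)=\sum_{z\in C}\alpha(z)\,\frac{(-q)^{\dim\ker(g-z)}-1}{q+1}\qquad(g\in G),
\end{equation}
where the kernels are taken in the natural module $\mathbb F_{q^2}^d$. In (e) this is the Weil character formula \cite[\S4]{TZ}, rewritten using $\sum_z\alpha(z)=0$. In (d), where $d=2$, it restates the familiar values $q-1$, $-1$, $0$ and $-\alpha(z)-\alpha(z)^{-1}$ from the character table of $\mathrm{SL}_2(q)$.

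Case 1 below specializes the counting argument of \cite{IN} that is used in \cite{HS}. Case 2 adapts the standard use of determinants in extending characters. Evaluating \eqref{eq:weil} at a diagonal element also follows \cite{HS}, but we choose an element that works for $p=2$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Put $F=\Q_p(\chi_P)$. Then $F\subseteq\Q_{|P|}\cap\Q_{p^\ell m}=\Q_{p^\ell}$. We show by induction on $|G|$ that $F$ contains a root of unity of order $p^\ell$. The assertion about levels then follows, because $\ell\ge2$. We may assume that $\chi$ is faithful.

\medskip\noindent
\emph{Case 1. The character $\chi$ is imprimitive.}

Then $\chi=\lambda^G$ for a linear character $\lambda$ of a subgroup $K$ of index $r$. Let $p^a$ be the $p$-part of the order of $\lambda$. The induction formula gives $a\ge\ell\geq 2$. We count, with multiplicity, the linear constituents of $\chi_P$ of order $p^a$.

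By Mackey's formula, $\chi_P$ has one summand for each orbit of $P$ on the $r$ cosets of $K$. A fixed coset gives a linear character $(\lambda^x)_P$ with $P\in\Syl_p(K^x)$, and this character has order $p^a$. Any other orbit gives a character $\psi$ induced from a proper subgroup $S$ of $P$. Choose a linear character $\varepsilon$ of $P$ of order $p$ that is trivial on $S$. Then $\varepsilon\psi=\psi$. Since $a\ge2$, multiplication by $\varepsilon$ permutes the linear characters of order $p^a$ in orbits of length $p$. So $\psi$ contributes a multiple of $p$ to the count.

Modulo $p$, the count therefore equals the number of fixed cosets, which is congruent to $r\not\equiv0$. The $p$-group $\Gal(\Q_{|P|}/F)$ fixes $\chi_P$, so it fixes one of the constituents counted. Thus $\Q_{p^a}\subseteq F$.

\medskip\noindent
\emph{Case 2. The restriction $\chi_N$ is irreducible for some proper normal subgroup $N$.}

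If $\lev(\chi_N)=\ell$, we apply induction to $N$ and its Sylow subgroup $P\cap N$. Next let $\delta=\det\chi$. By Newton's identities, the values of $\delta_P$ lie in $F$. So we are also done if $p^\ell$ divides the order of $\delta$.

Otherwise every $\sigma\in\Gamma_{\ell-1}$ fixes both $\chi_N$ and $\delta$. By Gallagher's theorem \cite[Corollary~6.17]{Is}, $\chi^\sigma=\mu\chi$ for a unique linear character $\mu$ of $G/N$. Taking determinants gives $\mu^r=1$, so $\sigma$ fixes $\mu$. If $t$ is the order of $\sigma$, then $\chi=\chi^{\sigma^t}=\mu^t\chi$, so $\mu^t=1$. As $t$ is a power of $p$, we get $\mu=1$. Thus $\Gamma_{\ell-1}$ fixes $\chi$, contrary to $\lev(\chi)=\ell$.

\medskip\noindent
\emph{Case 3. Neither of the previous cases holds.}

The restriction of $\chi$ to any proper normal subgroup is now homogeneous and reducible. As $r$ is prime, it is a multiple of a linear character. So every proper normal subgroup is central. Since $G$ is nonabelian, $G/Z(G)$ is nonabelian simple and $G'=G$. As $\ell\ge2$, we are in case (d) or (e) of the list.

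By \eqref{eq:weil}, $\Q(\chi)\subseteq\Q(\alpha)$, so $p^\ell$ divides the order of $\alpha$. Choose a $p$-element $\beta\in C$ such that $\zeta=\alpha(\beta)$ has order $p^\ell$. Then $\beta$ has order at least $4$, and $q\ge3$. We show that $\zeta\in F$. Matrices are written in an orthonormal basis.

In case (d), $p$ divides $q+1$ and so is odd. Evaluating \eqref{eq:weil} at the $p$-element $\mathrm{diag}(\beta,\beta^{-1})$ gives $\zeta+\zeta^{-1}\in F$. So $[F(\zeta):F]\le 2$. This degree is a power of $p$, because $\Q_p\subseteq F$. Hence $\zeta\in F$.

In case (e), evaluate \eqref{eq:weil} at the $p$-element $\mathrm{diag}(\beta,\beta,\beta^{-2},1,\dots,1)$. The elements $\beta$, $\beta^{-2}$ and $1$ are distinct, and the term $z=1$ is rational. Hence
\[
(q-1)\zeta-\zeta^{-2}\in F .
\]
Any conjugate $\zeta'$ of $\zeta$ over $F$ therefore satisfies
\[
(q-1)\,|\zeta-\zeta'|=|\zeta^{-2}-(\zeta')^{-2}|=|\zeta+\zeta'|\,|\zeta-\zeta'| .
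\]
If $\zeta'\ne\zeta$, then $|\zeta+\zeta'|<2\le q-1$, a contradiction. Hence $\zeta\in F$.
\end{proof}

\end{document}
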